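\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\osc}{osc}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Mixed Hessian equations on $(k-1)$-convex domains]
{The classical Neumann and oblique problems for mixed Hessian equations on $(k-1)$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the bounded $C^4$ domains on which the classical Neumann problem for $\sigma_k(D^2u)=\sum_{l<k}\alpha_l(x)\sigma_l(D^2u)$ is solvable for all $C^3$ boundary data. They are exactly the $(k-1)$-convex domains; neither convexity nor any strict curvature inequality is needed. The same holds for every oblique derivative condition. The coefficients need only satisfy $\alpha_0,\dots,\alpha_{k-2}\ge0$ and $\max\{\alpha_{k-2},\alpha_{k-1}\}>0$.
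\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the mixed Hessian equation
\begin{equation}\label{eq}
\sigma_k(D^2u)=\sum_{l=0}^{k-1}\alpha_l(x)\sigma_l(D^2u)\quad\text{in }\Omega,
\end{equation}
where $2\le k\le n$ and $\Omega\subset\mathbb R^n$ is a bounded connected open set with outer unit normal $\nu$. Here $\sigma_j(D^2u)$ is the $j$-th elementary symmetric function of the eigenvalues of $D^2u$, and $\sigma_0=1$. A function is \emph{$j$-admissible} if these eigenvalues lie, at every point of $\Omega$, in the G{\aa}rding cone
\[
\Gamma_j=\{\lambda:\sigma_1(\lambda)>0,\dots,\sigma_j(\lambda)>0\}.
\]
We call $\Omega$ \emph{$j$-convex} if the principal curvatures $\kappa=(\kappa_1,\dots,\kappa_{n-1})$ of $\partial\Omega$ lie in $\overline\Gamma_j$, that is, $\sigma_1(\kappa),\dots,\sigma_j(\kappa)\ge0$. It is \emph{strictly $j$-convex} if $\kappa\in\Gamma_j$.

Equation \eqref{eq} includes the Monge--Amp\`ere, $k$-Hessian and Hessian quotient equations. The Dirichlet problem was solved by Caffarelli--Nirenberg--Spruck \cite{CNS} for $k$-Hessian equations and by Trudinger \cite{T95} for quotients, on strictly $(k-1)$-convex domains. Krylov \cite{Kr95} treated \eqref{eq} with nonnegative coefficients. Guan--Zhang \cite{GZ} showed that $\alpha_{k-1}$ may have either sign if one works in $\Gamma_{k-1}$.

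For the Neumann problem, most results require more of the domain. On uniformly convex domains it was solved by Lions--Trudinger--Urbas \cite{LTU} for the Monge--Amp\`ere equation, by Ma--Qiu \cite{MQ} and Qiu--Xia \cite{QX} for $k$-Hessian equations, by Chen--Zhang \cite{CZ} for quotients, and by Liang--Yan--Zhu \cite{LYZ} for sum Hessian equations. Nonconvex, strictly $(k-1)$-convex domains are allowed by Jiang--Trudinger \cite{JT} and in \cite{LYZ} when the boundary condition has a sufficiently large zeroth order term, which the classical Neumann problem lacks. Urbas \cite{U95,U98} solved oblique problems under structural conditions on the boundary operator.

Recently Lyu \cite{Lyu} weakened the regularity assumptions for $\sigma_k(D^2u)=f$ on uniformly convex domains. He also showed that for $3\le k\le n-2$ the Neumann problem for $\sigma_k(D^2u)=1$ may have no classical solution on a smooth strictly $(k-1)$-convex domain. In the other direction, he reports in \cite[Section 1]{Lyu} a remark of Hung, Liu and Trudinger that global $C^2$ estimates hold for oblique problems for $\sigma_2(D^2u)=f$ on $1$-convex domains.

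For the mixed equation, Chen, Chen and Xiang \cite{CCX} solved the classical Neumann problem when $\partial\Omega$ has positive principal curvatures and all the $\alpha_l$ are positive; see also \cite{CCX2}. We replace their hypothesis on the domain by a necessary and sufficient one.

\begin{theorem}\label{main}
Let $2\le k\le n$, let $\Omega\subset\mathbb R^n$ be a bounded $C^4$ domain, and let $\beta\in C^3(\partial\Omega;\mathbb R^n)$ satisfy $\beta\cdot\nu>0$. Let $\alpha_0,\dots,\alpha_{k-1}$ be $C^2$ functions on a neighbourhood $U$ of $\overline\Omega$ such that
\begin{equation}\label{H}
\alpha_0,\dots,\alpha_{k-2}\ge0\ \text{ in }U,\qquad \max\{\alpha_{k-2},\alpha_{k-1}\}>0\ \text{ on }\overline\Omega .
\end{equation}
Consider the problem
\begin{equation}\label{P}
\begin{cases}
\sigma_k(D^2u)=\sum_{l=0}^{k-1}\alpha_l(x)\sigma_l(D^2u)&\text{in }\Omega,\\
u_\beta=c+\varphi(x)&\text{on }\partial\Omega.
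\end{cases}
\end{equation}
\begin{enumerate}
\item[(i)] If $\Omega$ is $(k-1)$-convex, then for every $\varphi\in C^3(\partial\Omega)$ there is exactly one constant $c$ for which \eqref{P} has a $(k-1)$-admissible solution $u\in C^2(\overline\Omega)$. The solution is unique up to an additive constant and lies in $C^{3,\gamma}(\overline\Omega)$ for all $\gamma\in(0,1)$. It is $k$-admissible if $\alpha_{k-1}\ge0$.
\item[(ii)] If $\Omega$ is not $(k-1)$-convex, then there is $\varphi\in C^3(\partial\Omega)$ such that \eqref{P} has no $(k-1)$-admissible solution in $C^2(\overline\Omega)$ for any $c$.
\end{enumerate}
\end{theorem}

\begin{remark}
With $\beta=\nu$, part (i) contains \cite[Theorem 1.1]{CCX}. It also covers nonconvex domains, boundaries with flat pieces, arbitrary oblique fields and sign-changing $\alpha_{k-1}$. For $k\ge3$ it appears to be new even for $\sigma_k/\sigma_{k-1}=f(x)$ and $\sigma_k/\sigma_{k-2}=f(x)$. We claim no novelty for the a priori estimate in the special case $\sigma_2=f$. By Lyu's example, the second condition in \eqref{H} cannot in general be replaced by $\alpha_0>0$.
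\end{remark}

\begin{remark}
In \cite{LTU,MQ,CCX}, convexity gives a good sign when the boundary condition is differentiated twice. We use instead a lower bound for each eigenvalue of the linearized operator (Lemma \ref{ell}). Near $\partial\Omega$ it provides a small, strongly subharmonic function for that operator, built from the boundary condition. In the interior it shows that an average of translates of $u$ over many scales serves the same purpose (Lemma \ref{avg}). This gives a weak interior estimate in the sense of Krylov \cite{Kr94}.

Comparing a solution with its own averages is in the spirit of Mooney \cite{Mo}. Purely interior Hessian estimates were recently proved for $\sigma_2=1$ by Li--Wu \cite{LW1}, and for $\sigma_k/\sigma_{k-1}=1$ and $\sigma_k/\sigma_{k-2}=1$ by Qiu--Yan \cite{QY}; see also \cite{DZ,LW2}. Our proof does not use them.
\end{remark}

Section 2 contains the algebraic lemmas and Section 3 the a priori estimates. Theorem \ref{main} is proved in Section 4.

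\section{Preliminaries}

Throughout, \eqref{H} is assumed. The letters $C$ and $\theta$ denote large and small positive constants that may change from line to line. They depend only on $n$, $k$, $\Omega$, $U$, $\beta$, upper bounds for $|\alpha_l|_{C^2(U)}$ and $|\varphi|_{C^3}$, and a positive lower bound for $\max\{\alpha_{k-2},\alpha_{k-1}\}$ on $\overline\Omega$. We shrink $U$ so that these norms are finite. Dependence on a further parameter is shown by a subscript.

\subsection{Basic properties of elementary symmetric functions}

For $\lambda\in\mathbb R^m$, let $(\lambda|i)$ be $\lambda$ with its $i$-th entry removed. We set $\sigma_j=0$ for $j<0$ or $j>m$, $\Gamma_0=\mathbb R^m$, and
\[
q_j=\sigma_j/\sigma_{j-1}.
\]
A symmetric matrix is said to lie in $\Gamma_j$ when its eigenvalues do. The next two propositions are standard; see \cite{CNS}, \cite[Section 2]{HS} and \cite[Chapter XV]{L96}.

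\begin{proposition}\label{ident}
For $\lambda\in\mathbb R^m$ and $j\ge0$,
\begin{gather}
\sigma_j=\sigma_j(\lambda|i)+\lambda_i\sigma_{j-1}(\lambda|i),\qquad \sum_i\sigma_j(\lambda|i)=(m-j)\sigma_j,\notag\\
\sum_i\lambda_i^2\sigma_{j-1}(\lambda|i)=\sigma_1\sigma_j-(j+1)\sigma_{j+1},\label{sq}\\
\sigma_{j-1}\sigma_{j+1}\le\tfrac{j}{j+1}\sigma_j^2.\label{newton}
\end{gather}
\end{proposition}

\begin{proposition}\label{cone}
Let $1\le j\le m$. The matrices in $\Gamma_j$ form an open convex cone, which is preserved by adding nonnegative matrices. The restriction of a matrix in $\Gamma_j$ to a hyperplane lies in $\Gamma_{j-1}$. The function $q_j$ is concave on $\Gamma_{j-1}$, both as a function of the eigenvalues and as a function of the matrix.
\end{proposition}

On $\Gamma_{j-1}$, inequality \eqref{newton} gives $q_j\le q_{j-1}\le\dots\le q_1$ and
\begin{equation}\label{dq}
\partial_iq_j=\frac{\sigma_{j-1}(\lambda|i)^2-\sigma_j(\lambda|i)\sigma_{j-2}(\lambda|i)}{\sigma_{j-1}^2}\ge\frac{\sigma_{j-1}(\lambda|i)^2}{j\,\sigma_{j-1}^2}.
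\end{equation}
Concavity, homogeneity and symmetry give
\begin{equation}\label{sumq}
\sum_i\partial_iq_j\ge q_j(1,\dots,1)>0,\qquad \partial_iq_j\le\partial_{i'}q_j\ \text{ if }\lambda_i\ge\lambda_{i'}.
\end{equation}

\subsection{Key lemmas}

As in \cite{GZ,CCX}, we write \eqref{eq} in the form $G(D^2u,x)=0$, where
\[
G(A,x)=q_k(A)-\alpha_{k-1}(x)-\sum_{l=0}^{k-2}\alpha_l(x)r_l(A),\qquad r_l=\frac{\sigma_l}{\sigma_{k-1}}.
\]
Since $\log r_l=-\sum_{j=l+1}^{k-1}\log q_j$, each $r_l$ is log-convex and nonincreasing on $\Gamma_{k-1}$. Hence $G(\cdot,x)$ is concave and nondecreasing there.

In this subsection $x\in\overline\Omega$, and $A\in\Gamma_{k-1}$ satisfies $G(A,x)=0$. We choose coordinates in which $A$ is diagonal with entries $\lambda_1\ge\dots\ge\lambda_n$. Then $G^{ij}=\partial G/\partial A_{ij}$ is diagonal, and $0\le G^{11}\le\dots\le G^{nn}$. We put
\[
b=1+\max\{0,-\lambda_n\},\qquad E=\sum_iG^{ii}\lambda_i^2 .
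\]
The first lemma adapts \cite[Lemmas 2.6 and 2.7]{CCX}.

\begin{lemma}\label{basic}
We have $\sigma_j(A)\ge\theta$ and $r_j(A)\le C$ for $0\le j\le k-1$. Moreover
\begin{gather}
G^{ij}B_{ij}\ge q_k(B)>0\quad\text{for all }B\in\Gamma_k,\label{dual}\\
\theta\le\sum G^{ii}\le C,\qquad \Big|\sum G^{ii}\lambda_i\Big|\le C,\qquad \sum G^{ii}|\lambda_i|\le Cb,\label{trace}\\
E\ge\theta\lambda_n^2,\qquad b^2\le C(1+E).\label{Eb}
\end{gather}
\end{lemma}

\begin{proof}
The equation gives $q_{k-1}\ge q_k\ge\alpha_{k-1}+\alpha_{k-2}/q_{k-1}$, so $q_{k-1}\ge\theta$ by \eqref{H}. Thus $q_j\ge\theta$ for $1\le j\le k-1$, which bounds $\sigma_j$ and $r_j$. The equation then gives $|q_k|\le C$.

By concavity, $G(sB,x)\le G^{ij}(sB_{ij}-A_{ij})$. Dividing by $s$ and letting $s\to\infty$ gives \eqref{dual}, and $B=I$ gives $\sum G^{ii}\ge\theta$. Since $G(A,x)=0$,
\[
\sigma_{k-1}G^{ii}=\sigma_{k-1}(\lambda|i)-\sum_{l=1}^{k-1}\alpha_l\sigma_{l-1}(\lambda|i),
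\]
and summing over $i$ gives $\sum G^{ii}\le C$. By homogeneity, $\sum G^{ii}\lambda_i=q_k+\sum_{l\le k-2}(k-1-l)\alpha_lr_l$, which is bounded. The last part of \eqref{trace} follows from $|\lambda_i|\le\lambda_i+2b$. Finally, $G^{nn}\ge\theta$ gives \eqref{Eb}.
\end{proof}

Chen--Zhang \cite{CZ} showed that a negative eigenvalue comparable to $\lambda_1$ forces uniform ellipticity. The next lemma is a quantitative form of this fact which, because of \eqref{H}, remains useful when there is no negative eigenvalue.

\begin{lemma}\label{ell}
Let $p_i=\sigma_{k-2}(\lambda|i)/\sigma_{k-1}(\lambda)$. For every $i$,
\[
p_i\ge\frac1{\sigma_1(\lambda)},\qquad G^{ii}\ge\theta b^2p_i^2,\qquad G^{ii}\ge\frac{\theta b^2}{b^2+\lambda_i^2}\ge\frac{\theta}{1+\lambda_i^2}.
\]
\end{lemma}

\begin{proof}
Put $\lambda'=(\lambda|i)\in\Gamma_{k-2}$ and $s=q_{k-1}(\lambda')$. Then
\[
0<1/p_i=\lambda_i+s\le\lambda_i+q_1(\lambda')=\sigma_1(\lambda).
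\]
By \eqref{dq} and \eqref{sq} respectively,
\begin{gather*}
\partial_iq_k(\lambda)=p_i^2\Big(s^2-\frac{\sigma_k(\lambda')}{\sigma_{k-2}(\lambda')}\Big),\\
\sum_{j\ne i}\lambda_j^2\,\partial_jq_{k-1}(\lambda')=(k-1)s^2-k\frac{\sigma_k(\lambda')}{\sigma_{k-2}(\lambda')}.
\end{gather*}
Therefore
\[
k\,\partial_iq_k(\lambda)=p_i^2\Big(s^2+\sum_{j\ne i}\lambda_j^2\,\partial_jq_{k-1}(\lambda')\Big),
\]
and every term on the right is nonnegative. If $i\ne n$, then $\lambda_n$ is the least entry of $\lambda'$, so $\partial_nq_{k-1}(\lambda')\ge\theta$ by \eqref{sumq}. If $i=n$, then $s>-\lambda_n$. In both cases
\[
G^{ii}\ge\partial_iq_k\ge\theta p_i^2\big(s^2+(b-1)^2\big).
\]

We now use \eqref{H}. If $\alpha_{k-1}(x)\ge\theta$, then
\[
s=\lim_{R\to\infty}q_k(\lambda+Re_i)\ge q_k(\lambda)\ge\theta.
\]
If $\alpha_{k-2}(x)\ge\theta$, then $r_{k-2}=1/q_{k-1}$ and \eqref{dq} give
\[
G^{ii}\ge\alpha_{k-2}\frac{\partial_iq_{k-1}}{q_{k-1}^2}\ge\theta p_i^2 .
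\]
Either way $G^{ii}\ge\theta p_i^2(s^2+b^2)$. It remains to note that $p_i^{-2}=(\lambda_i+s)^2\le(\lambda_i^2+b^2)(b^2+s^2)/b^2$.
\end{proof}

\begin{lemma}\label{gain}
Let $e,\zeta$ be unit vectors, $\sigma=\sigma_1(A)$, and $t=G(A+\sigma\, e\otimes e,x)$. Then
\[
t\,\sigma\ge\theta b^2,\qquad t\,(A\zeta\cdot\zeta+2b)\ge\theta(e\cdot\zeta)^2 .
\]
\end{lemma}

\begin{proof}
Put $p=\sum p_ie_i^2$ and $g=\sum G^{ii}e_i^2$, where $e_i$ now denotes the $i$-th component of $e$. Each $\sigma_j(A+R\,e\otimes e)$ is affine in $R$, and $G(A,x)=0$. Hence $G(A+R\,e\otimes e,x)=Rg/(1+Rp)$. Since $\sigma p\ge1$, we get $t\ge g/(2p)$.

Lemma \ref{ell} and Jensen's inequality give $g\ge\theta b^2p^2$. Thus $t\ge\theta b^2p\ge\theta b^2/\sigma$, and also $t\ge\theta\sqrt g$. The matrix $W=A+2bI$ is positive definite and $\lambda_i^2+b^2\le2(\lambda_i+2b)^2$. So Lemma \ref{ell} also gives $g\ge\theta|W^{-1}e|^2$. Hence
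\[
t\ge\theta\,W^{-1}e\cdot e\ge\theta\frac{(e\cdot\zeta)^2}{W\zeta\cdot\zeta}
\]
by the Cauchy--Schwarz inequality.
\end{proof}

Let $d$ be the distance to $\partial\Omega$ and $\Omega_\mu=\{x\in\Omega:d(x)<\mu\}$. Fix $\mu_0\in(0,1)$ so small that $d$ is $C^4$ on $\overline{\Omega_{3\mu_0}}$. The curvature hypothesis enters the estimates only through the following lemma.

\begin{lemma}\label{dist}
If $\Omega$ is $(k-1)$-convex and $x\in\Omega_{\mu_0}$, then
\[
G^{ij}d_{ij}\le C\,(G^{ij}d_id_j)^{1/2}.
\]
\end{lemma}

\begin{proof}
The matrix $-D^2d$ annihilates $Dd$. Its other eigenvalues are $\tilde\kappa_i=\kappa_i/(1-\kappa_id)\ge\kappa_i$, so $\tilde\kappa\in\overline\Gamma_{k-1}$. For $\delta\in(0,1]$ let $\kappa'=\tilde\kappa+\delta(1,\dots,1)\in\Gamma_{k-1}$. Integrating \eqref{sumq} in $\delta$ gives $q_{k-1}(\kappa')\ge\theta\delta$. By \eqref{sq},
\[
k\sigma_k(\kappa')\ge-\sum_i(\kappa_i')^2\sigma_{k-2}(\kappa'|i)\ge-C\sigma_{k-2}(\kappa')\ge-\frac C\delta\sigma_{k-1}(\kappa').
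\]
Since $\sigma_j(\kappa',R)=\sigma_j(\kappa')+R\sigma_{j-1}(\kappa')$, it follows that
\[
-D^2d+\delta I+C\delta^{-1}Dd\otimes Dd\in\Gamma_k .
\]
Now \eqref{dual} gives $G^{ij}d_{ij}\le C\delta+C\delta^{-1}G^{ij}d_id_j$. Take $\delta^2=G^{ij}d_id_j/\sum G^{ii}$.
\end{proof}

\section{A priori estimates}

In this section $u\in C^2(\overline\Omega)$ is a $(k-1)$-admissible solution of \eqref{P}. By Lemma \ref{basic}, $D^2u\in\Gamma_{k-1}$ on all of $\overline\Omega$. In particular $\Delta u>0$, so $|D^2u|\le C\lambda_1$. We apply the notation of Section 2 to $A=D^2u(x)$ and write $L=G^{ij}\partial_{ij}$.

\subsection{$C^0$ estimate}

\begin{theorem}\label{C0}
There is a constant $C'$, independent of $\varphi$, such that
\begin{equation}\label{cbound}
-\max\varphi\le c\le C'-\min\varphi.
\end{equation}
For every $\delta>0$,
\begin{equation}\label{osc}
\osc_\Omega u\le\delta\sup_\Omega|Du|+C_\delta .
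\end{equation}
\end{theorem}

\begin{proof}
The function $u$ has its maximum at some $x_0\in\partial\Omega$. There $Du$ is a nonnegative multiple of $\nu$, so $c+\varphi(x_0)\ge0$. Choose $K>0$ with $G(KI,\cdot)>0$ on $\overline\Omega$. By the monotonicity of $G$, the function $u-K|x|^2/2$ has no interior minimum. At its boundary minimum, $c+\varphi\le Kx\cdot\beta$. This proves \eqref{cbound}, and it follows that $|Du(x_0)|\le C$.

The function $w=u(x_0)-u$ is nonnegative and superharmonic, and $w(x_0)=0$. Apply Hopf's barrier in the interior ball of radius $2\mu_0$ tangent at $x_0$. It gives a point of $\{d\ge\mu_0\}$ at which $w\le C|Dw(x_0)|\le C$. The mean value inequality, applied along chains of balls, then gives $\int_{\{d>\delta\}}w\le C_\delta$. For small $\delta$, every point of $\overline\Omega$ is joined by a segment of length at most $3\delta$ to the centre of a ball of radius $\delta$ in $\{d>\delta\}$. Hence $w\le4\delta\sup|Du|+C_\delta$, which is \eqref{osc}.
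\end{proof}

\subsection{Global gradient estimate}

For the rest of Section 3 we divide the boundary condition by $\beta\cdot\nu$. Keeping the letter $\beta$, we write it as
\[
u_\beta=\phi,\qquad\beta\cdot\nu=1,
\]
where $|\phi|_{C^3}\le C$ by \eqref{cbound}. Extend $\beta$ and $\phi$ to $C^3(\overline\Omega)$, constantly along normals in $\Omega_{2\mu_0}$. Extend $\nu$ as $-Dd$ times a cutoff function with values in $[0,1]$, equal to $1$ on $\Omega_{\mu_0}$ and to $0$ outside $\Omega_{2\mu_0}$. Put
\[
h=Du\cdot\beta-\phi,\qquad P=|Du|^2-(Du\cdot\nu)^2+h^2,\qquad M=1+\sup_\Omega|Du|.
\]
Then
\begin{equation}\label{Dh}
Dh=D^2u\,\beta-X,\qquad X_i=\phi_i-u_j\partial_i\beta^j .
\end{equation}
Since $h=0$ on $\partial\Omega$,
\begin{equation}\label{mixed}
u_{\tau\beta}=X\cdot\tau\quad\text{for every $\tau$ tangent to }\partial\Omega.
\end{equation}
Here and below $u_{\tau\beta}=u_{ij}\tau^i\beta^j$, and similarly for other vectors.

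\begin{theorem}\label{C1}
If $u\in C^3(\Omega)\cap C^2(\overline\Omega)$, then $\sup_\Omega|Du|+\osc_\Omega u\le C$.
\end{theorem}

\begin{proof}
Differentiating the equation and using Lemma \ref{basic}, we have
\begin{equation}\label{Lu1}
|Lu_j|=\Big|\partial_j\alpha_{k-1}+\sum_{l\le k-2}r_l\,\partial_j\alpha_l\Big|\le C.
\end{equation}
The function $P\ge0$ is a quadratic polynomial in $Du$ with $C^3$ coefficients. Its leading part is uniformly positive definite, because $\beta\cdot\nu=1$ wherever $|\nu|=1$. Let $V=\partial P/\partial(Du)$, so that $|V|\le CM$ and $V\cdot Du=2P+O(M)$. Using \eqref{Lu1} and $\sum G^{ii}|\lambda_i|\le C\sqrt E$, we obtain
\begin{equation}\label{LP}
DP=D^2u\,V+O(M^2),\qquad LP\ge\theta E-CM^2 .
\end{equation}
On $\partial\Omega$ we have $P_\beta=2u_{\tau\beta}+O(M^2)$ with $\tau=Du-u_\nu\nu$. By \eqref{mixed},
\begin{equation}\label{Pbeta}
|P_\beta|\le C_1M^2\quad\text{on }\partial\Omega.
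\end{equation}

As in \cite{CW,MQ}, we use a test function that produces a large negative eigenvalue. There is a fixed $\varepsilon>0$ such that $\max P\ge3\varepsilon M^2$ whenever $M$ is large. Choose $\rho\in C^2(\overline\Omega)$ with $0\le\rho\le\varepsilon$ and $\rho=(C_1+1)d$ near $\partial\Omega$. Set
\[
W=P+M^2\rho+BMu,
\]
where $B$ is a large constant. The constants $C$ and $\theta$ below do not depend on $B$.

Suppose that $M$ is sufficiently large in terms of $B$. Then $B\osc u\le\varepsilon M$ by \eqref{osc}, and $W_\beta\le-M^2+CBM<0$ on $\partial\Omega$. So $W$ has its maximum at an interior point. At that point $P\ge\varepsilon M^2$, and hence $V\cdot Du\ge\varepsilon M^2$. From $V\cdot DW=0$ we get
\[
u_{VV}\le(C-\varepsilon B)M^3 .
\]
For large $B$ this gives $\lambda_n\le-\theta BM$. By \eqref{trace}, \eqref{Eb} and \eqref{LP},
\[
0\ge LW\ge\theta B^2M^2-CM^2-CBM.
\]
This is false if $B$ was fixed large enough. Therefore $M\le C$.
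\end{proof}

\subsection{Global second derivative estimate}

From now on $u\in C^4(\Omega)\cap C^3(\overline\Omega)$. By Theorem \ref{C1}, \eqref{trace} and \eqref{Lu1},
\begin{equation}\label{Lh}
|Lh|\le Cb,\qquad L|Du|^2\ge2E-C.
\end{equation}
For every constant unit vector $\xi$ we also have, as in \cite{GZ},
\begin{equation}\label{Lu2}
Lu_{\xi\xi}\ge-C.
\end{equation}
Indeed, let dots denote derivatives at $D^2u$ in the direction $D^2u_\xi$. Then
\[
Lu_{\xi\xi}=-\ddot q_k+\sum_{l\le k-2}\big(\alpha_l\ddot r_l+2(\alpha_l)_\xi\dot r_l\big)+O(1).
\]
Here $\ddot q_k\le0$ and $\ddot r_l\ge\dot r_l^2/r_l$. Also $|D\alpha_l|^2\le C\alpha_l$ on $\overline\Omega$, because $\alpha_l$ is a nonnegative $C^2$ function on $U$. So each summand is at least $-Cr_l\ge-C$.

The interior barrier is given by the following lemma.

\begin{lemma}\label{avg}
For $\ell\ge1$ let $\mathcal D=\{z\in\mathbb R^n:e^{-\ell}/\ell<|z|<1/\ell\}$. For $x\in\Omega$ with $d(x)>1/\ell$, define
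\[
\Psi(x)=\frac1\ell\int_{\mathcal D}\frac{u(x+z)-u(x)}{|z|^{n+1}}\,dz .
\]
Then, with $C$ and $\theta$ independent of $\ell$,
\[
|\Psi|\le C,\qquad L\Psi\ge\theta\ell-C-C_\ell\,G^{11}.
\]
\end{lemma}

\begin{proof}
The first bound follows from $\int_{\mathcal D}|z|^{-n}dz=|\mathbb S^{n-1}|\,\ell$.

Fix $x$, and let $e$ be a unit eigenvector of $D^2u(x)$ for $\lambda_1$. For $z\in\mathcal D$ put $\zeta=z/|z|$ and
\begin{gather*}
\sigma(z)=\Delta u(x+z),\qquad A_z=D^2u(x+z)+\sigma(z)\,e\otimes e,\\
t(z)=G(A_z,x+z).
\end{gather*}
Let $b(z)$ be the value of $b$ at $x+z$. Since $r_l(A_z)\le r_l(D^2u(x+z))\le C$, we have $G(A_z,x)\ge t(z)-C|z|$. The concavity of $G(\cdot,x)$ therefore gives
\[
G^{ij}(x)\big(u_{ij}(x+z)-u_{ij}(x)\big)+G^{11}(x)\sigma(z)\ge t(z)-C|z|.
\]
By the divergence theorem, $\int_{|z|<r}\sigma\le Cr^{n-1}$ for $r\le1/\ell$. Summing over dyadic shells, we find
\[
\int_{\mathcal D}\sigma|z|^{-n-1}\le C_\ell,\qquad \int_{\mathcal D}\sigma|z|^{3-n}\le C\ell^{-2}.
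\]
Thus
\[
L\Psi(x)\ge \frac I\ell-C-C_\ell G^{11},\qquad\text{where } I=\int_{\mathcal D}t\,|z|^{-n-1}.
\]
It remains to prove $I\ge\theta\ell^2$, and we may assume $I\le\ell^2$.

The first inequality of Lemma \ref{gain} says that $b\le C\sqrt{t\sigma}$. Hence
\[
\int_{\mathcal D}b\,|z|^{1-n}\le CI^{1/2}\Big(\int_{\mathcal D}\sigma|z|^{3-n}\Big)^{1/2}\le C.
\]
In polar coordinates, the gradient bound gives
\[
\int_{\mathcal D}u_{\zeta\zeta}(x+z)|z|^{1-n}dz=\int_{\mathbb S^{n-1}}\Big[Du(x+r\zeta)\cdot\zeta\Big]_{r=e^{-\ell}/\ell}^{r=1/\ell}d\zeta\le C.
\]
The second inequality of Lemma \ref{gain} and the Cauchy--Schwarz inequality now yield
\begin{align*}
\theta\ell\le\int_{\mathcal D}|e\cdot\zeta|\,|z|^{-n}
&\le CI^{1/2}\Big(\int_{\mathcal D}\big(u_{\zeta\zeta}(x+z)+2b\big)|z|^{1-n}\Big)^{1/2}\\
&\le CI^{1/2}.\qedhere
\end{align*}
\end{proof}

\begin{theorem}\label{C2}
If $\Omega$ is $(k-1)$-convex and $u\in C^4(\Omega)\cap C^3(\overline\Omega)$, then $\sup_\Omega|D^2u|\le C$.
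\end{theorem}

\begin{proof}
Let $\Lambda=1+\sup_\Omega|D^2u|$. In three steps we bound the interior, the double oblique and the double tangential derivatives by a small multiple of $\Lambda$ plus a constant.

\medskip
\textbf{Step 1.} \emph{For all $\eta,\mu\in(0,1)$,}
\begin{equation}\label{interior}
\lambda_1(y)\le C\eta\Lambda+C_{\eta,\mu}\quad\text{whenever }d(y)\ge\mu .
\end{equation}

Let $\xi$ be a unit eigenvector of $D^2u(y)$ for $\lambda_1(y)$, and let $\ell>2/\mu$. On $\overline{B_{\mu/2}(y)}$ consider
\[
v=\frac{u_{\xi\xi}}\Lambda+\eta\big(|Du|^2+\Psi\big)-K|x-y|^2 .
\]
The first two terms are bounded independently of $\ell$. So with $K=C\mu^{-2}$, the maximum of $v$ is attained at an interior point $x_0$. By \eqref{Lh}, \eqref{Lu2} and Lemma \ref{avg}, at $x_0$ we have
\[
0\ge Lv\ge\eta\big(2E-C_\ell G^{11}\big)+\eta\theta\ell-C(1+K).
\]
Fix $\ell=\ell(\eta,\mu)$ so that $\eta\theta\ell\ge C(1+K)$. Since $E\ge G^{11}\lambda_1^2$ and $G^{11}>0$, we get $\lambda_1(x_0)^2\le C_\ell$. Now $v(y)\le v(x_0)$ gives \eqref{interior}.

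\medskip
\textbf{Step 2.} \emph{For every $\delta>0$ there is $\mu\in(0,\mu_0)$, depending only on $\delta$ and the data, such that}
\begin{equation}\label{hsmall}
|h|\le\delta\quad\text{in }\Omega_\mu .
\end{equation}
\emph{Moreover,}
\begin{equation}\label{normal}
|u_{\beta\beta}|\le C\sqrt\Lambda\quad\text{on }\partial\Omega.
\end{equation}

We use the logarithmic barrier of \cite[Chapter 14]{GT}. Following Ma--Qiu \cite{MQ}, we also exploit the first order condition at a maximum point. Let $h_0=1+\sup|h|$. For $K\ge1$ and $R\ge h_0/\mu_0$, put
\[
\omega(s)=K^{-1}\log\big(1+KRe^{Kh_0}s\big),\qquad0\le s\le s_0,
\]
where $s_0$ is defined by $\omega(s_0)=h_0$. Then
\[
R\le\omega'\le Re^{Kh_0},\qquad\omega''=-K(\omega')^2,\qquad s_0\le\mu_0 .
\]
For $0\le\varepsilon\le1/(4M)$ and either sign, consider
\[
g=\pm h+\varepsilon|Du|^2-\omega(d)\quad\text{on }\overline{\Omega_{s_0}}.
\]
On $\partial\Omega_{s_0}$ we have $g\le\varepsilon M^2$.

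Suppose that $g$ has an interior maximum, and diagonalize $D^2u$ there. Put $Y=\pm\beta+2\varepsilon Du$, so that $|Y|\le C$ and $|Y\cdot\nu|\ge\frac12$. From $Dg=0$ and \eqref{Dh} we get $|D^2u\,Y|\le C\omega'$. Choose $i$ with $|Y_i\nu_i|\ge1/(2n)$. Then $|Y_i|,|\nu_i|\ge\theta$, and hence $|\lambda_i|\le C\omega'$. By Lemma \ref{ell}, the quantity $S=\omega'\,(G^{jm}d_jd_m)^{1/2}$ satisfies
\[
S^2\ge(\omega')^2G^{ii}\nu_i^2\ge\theta\frac{b^2(\omega')^2}{b^2+(\omega')^2}\ge\theta\min\{b,R\}^2\ge\theta .
\]
By \eqref{Lh} and Lemma \ref{dist},
\[
0\ge Lg\ge-Cb+2\varepsilon E-CS+KS^2 .
\]
If $K$ exceeds a fixed constant, then $CS\le KS^2/2$. Using \eqref{Eb}, we arrive at
\begin{equation}\label{contra}
K\min\{b,R\}^2+\varepsilon b^2\le C_2b,
\end{equation}
with $C_2$ independent of $\varepsilon$, $K$ and $R$.

First take $\varepsilon>0$ and $R=h_0/\mu_0$. Then \eqref{contra} implies $b\le C_2/\varepsilon$ and $K\le C_2^2/\varepsilon$. For larger $K$ there is therefore no interior maximum, and $|h|\le\varepsilon M^2+\omega(d)$ in $\Omega_{s_0}$. Choosing $\varepsilon$ and then $\mu$ small proves \eqref{hsmall}.

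Next take $\varepsilon=0$ and $R=\sqrt\Lambda\,h_0/\mu_0$. Since $1\le b\le\Lambda$, we have $\min\{b,R\}^2\ge b$, so \eqref{contra} implies $K\le C_2$. For a fixed larger $K$ we conclude that $|h|\le\omega(d)$ in $\Omega_{s_0}$. Thus $|Dh|\le\omega'(0)\le C\sqrt\Lambda$ on $\partial\Omega$, and \eqref{Dh} gives \eqref{normal}.

\medskip
\textbf{Step 3.} \emph{The tangential derivatives and the conclusion.}

Let $a\in(0,1)$, to be chosen last. The constants $C$ and $\theta$ do not depend on $a$. Let $T$ be the maximum of
\[
u_{\zeta\zeta}(x)+a\Lambda P(x),
\]
where $x\in\partial\Omega$ and $\zeta$ is either $\beta(x)$ or a unit tangent vector at $x$. Clearly $|T|\le C\Lambda$.

We decompose directions as in \cite{LTU,U98}. For a constant unit vector $\xi$, define on $\overline\Omega$
\[
s=\xi\cdot\nu,\qquad\tau=\xi-s\beta,\qquad\varrho=|\tau|^2+s^2,
\]
so that $\theta\le\varrho\le C$. Let
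\[
v=u_{\xi\xi}-2s\,X\cdot\tau-\varrho\,(T-a\Lambda P).
\]
On $\partial\Omega$ the vector $\tau$ is tangent, and \eqref{mixed} gives $u_{\xi\xi}-2sX\cdot\tau=u_{\tau\tau}+s^2u_{\beta\beta}$. Hence
\begin{equation}\label{vneg}
v\le0\quad\text{on }\partial\Omega.
\end{equation}
By \eqref{Lu2} and \eqref{trace}, $u_{\xi\xi}+C|x|^2$ has its maximum on $\partial\Omega$. As $\xi$ is arbitrary, \eqref{vneg} yields
\begin{equation}\label{LT}
\Lambda\le C(1+\max\{T,0\}).
\end{equation}
We claim that
\begin{equation}\label{claim}
T\le Ca\Lambda+C\sqrt\Lambda+C_a .
\end{equation}
For a small fixed $a$, \eqref{LT} and \eqref{claim} prove the theorem.

If $T\le0$, the claim is trivial. If $T$ is attained with $\zeta=\beta$, it follows from \eqref{normal}. So assume that $T>0$ is attained at $x_0\in\partial\Omega$ with a unit tangent vector $\xi$, and define $v$ with this $\xi$. Then $v(x_0)=0$.

Let $\II$ be the second fundamental form of $\partial\Omega$, taken positive for balls. Since $h$ vanishes on $\partial\Omega$, at $x_0$ we have $h_{\xi\xi}=\II(\xi,\xi)h_\nu=O(\Lambda)$. Therefore $u_{\xi\xi\beta}=h_{\xi\xi}+O(\Lambda)=O(\Lambda)$ there. Together with \eqref{Pbeta}, this gives
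\begin{equation}\label{vbeta}
v_\beta(x_0)\le C_3\Lambda.
\end{equation}
By \eqref{trace}, \eqref{Eb}, \eqref{Lu1} and \eqref{LP}, we have $|L(sX\cdot\tau)|\le Cb\le C\Lambda$ and $L(\varrho P)\ge\theta E-Cb\ge\frac\theta2E-C$. With \eqref{Lu2} we obtain
\begin{equation}\label{Lv}
Lv\ge\Lambda(\theta aE-C).
\end{equation}

We correct $v$ by a function that is small near the boundary. At a point of $\Omega_{\mu_0}$, diagonalize $D^2u$ and choose $i$ with $\beta^i\nu_i\ge1/n$. Then $|\beta^i|,|d_i|\ge\theta$ and $h_i=\lambda_i\beta^i-X_i$, so $1+\lambda_i^2\le C(d_i^2+h_i^2)$. Lemma \ref{ell} gives
\begin{equation}\label{nondeg}
G^{jm}(d_jd_m+h_jh_m)\ge\theta\quad\text{in }\Omega_{\mu_0}.
\end{equation}
Put
\[
\psi=(C_3+1)d+N(d^2+h^2).
\]
On $\partial\Omega$ we have $\psi=0$ and $\psi_\beta=-(C_3+1)$. Given $\delta>0$, choose $\mu\le\delta$ as in \eqref{hsmall}. By \eqref{nondeg}, \eqref{Lh} and \eqref{Eb},
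\[
L\psi\ge\theta N-C-CN\delta(1+E)\quad\text{in }\Omega_\mu .
\]
In view of \eqref{Lv}, we can fix $N$ large, and then $\delta=\delta(a)$ small, so that
\[
L(v+\Lambda\psi)>0\quad\text{and}\quad0\le\psi\le a\quad\text{in }\Omega_\mu .
\]

The function $v+\Lambda\psi$ vanishes at $x_0$, and its $\beta$-derivative there is negative by \eqref{vbeta}. So its maximum over $\overline{\Omega_\mu}$ is positive. By \eqref{vneg} and the maximum principle, this maximum is attained at a point $y$ with $d(y)=\mu$. At $y$,
\[
\theta T\le\varrho T\le u_{\xi\xi}(y)+C+Ca\Lambda.
\]
Since $\mu$ depends only on $a$ and the data, \eqref{interior} with $\eta=a$ gives \eqref{claim}.
\end{proof}

\section{Existence and nonexistence}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Assume first that the $\alpha_l$ are smooth. Let $\alpha^0_{k-2}=\binom nk/\binom n{k-2}$, and $\alpha^0_l=0$ for $l\ne k-2$. For $t\in[0,1]$ consider \eqref{P} with the data
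\[
\alpha_l^t=t\alpha_l+(1-t)\alpha_l^0,\qquad\varphi^t=t\varphi+(1-t)\,x\cdot\beta,
\]
and the normalization $\int_\Omega u=0$. The function $\max\{\alpha^t_{k-2},\alpha^t_{k-1}\}$ is continuous and positive on $[0,1]\times\overline\Omega$, so \eqref{H} holds uniformly in $t$.

Fix $\gamma\in(0,1)$. Let $\mathcal T$ be the set of $t$ for which there is a solution $(u,c)$ with $u\in C^{2,\gamma}(\overline\Omega)$ and $u$ $(k-1)$-admissible. It contains $0$, with $u=|x|^2/2+\text{const}$ and $c=0$.

At any such solution, $L$ is uniformly elliptic by Lemma \ref{ell}. Consider the linearized map $(v,c')\mapsto(Lv,\,v_\beta-c')$ between the spaces
\[
\Big\{v\in C^{2,\gamma}(\overline\Omega):\int_\Omega v=0\Big\}\times\mathbb R\quad\text{and}\quad C^\gamma(\overline\Omega)\times C^{1,\gamma}(\partial\Omega).
\]
It is Fredholm of index zero by the linear theory \cite[Section 6.7]{GT}, and it is injective by Hopf's lemma. So $\mathcal T$ is open.

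By Schauder theory these solutions lie in $C^\infty(\Omega)\cap C^{3,\gamma}(\overline\Omega)$. Theorems \ref{C0}, \ref{C1} and \ref{C2} give $|c|+|u|_{C^2(\overline\Omega)}\le C$, uniformly in $t$. By Lemmas \ref{basic} and \ref{ell}, the Hessians stay in a compact subset of $\Gamma_{k-1}$ and $\theta I\le(G^{ij})\le CI$. For concave uniformly elliptic equations with oblique boundary conditions, the estimate of Lieberman--Trudinger \cite{LT} bounds $|u|_{C^{2,\gamma_0}(\overline\Omega)}$, for some $\gamma_0>0$, in terms of $|u|_{C^2(\overline\Omega)}$ and the data. Schauder theory then gives $|u|_{C^{3,\gamma}(\overline\Omega)}\le C_\gamma$ for every $\gamma\in(0,1)$. So $\mathcal T$ is closed, and $1\in\mathcal T$.

For $C^2$ coefficients we mollify. This preserves \eqref{H} and the $C^2$ bounds on a smaller neighbourhood of $\overline\Omega$. The bounds above are therefore uniform, and a subsequence of the solutions converges to a solution of \eqref{P} in $C^{3,\gamma}(\overline\Omega)$. The limit is $(k-1)$-admissible by Lemma \ref{basic}. If $\alpha_{k-1}\ge0$, then \eqref{eq} and \eqref{H} give $\sigma_k(D^2u)>0$.

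Finally, let $(u,c)$ and $(\tilde u,\tilde c)$ be two solutions with $\tilde c\le c$, and let $L$ be the linearized operator at $u$. By concavity $L(\tilde u-u)\ge0$, while $(\tilde u-u)_\beta\le0$ on $\partial\Omega$. The strong maximum principle and Hopf's lemma show that $\tilde u-u$ is constant. Hence $\tilde c=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that $\II(y)\notin\overline\Gamma_{k-1}$ at some $y\in\partial\Omega$. The cone $\overline\Gamma_{k-1}$ of forms on $T_y\partial\Omega$ is closed and convex, and it contains all nonnegative forms. Separate $\II(y)$ from it by a linear functional, and add a small multiple of the trace. This gives a positive definite matrix $(a^{ij})$ such that
\[
a^{ij}B_{ij}>0\ \text{ for all }B\in\Gamma_{k-1},\qquad a^{ij}\II_{ij}(y)<0.
\]
Extend $(a^{ij})$ with constant entries in a local orthonormal frame. After scaling it, we have
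\[
m:=-\frac{a^{ij}\II_{ij}}{\beta\cdot\nu}\ge1
\]
on the closure of a small coordinate ball $\Sigma\subset\partial\Omega$ about $y$.

Fix a nonnegative $\chi\in C_c^3(\Sigma)$ with $\chi\not\equiv0$. Fix $K>0$ with $Kq_k(I)>\sup_\Omega|\alpha_{k-1}|$. For $H>0$ let
\[
\varphi=H\chi-Kx\cdot\beta.
\]
Suppose that \eqref{P} has a $(k-1)$-admissible solution $u\in C^2(\overline\Omega)$ for some $c$. By \eqref{cbound}, $c\le\bar c$ with $\bar c$ independent of $H$.

Let $w=u+K|x|^2/2$, normalized so that $\max w=0$. Then $w_\beta=c+H\chi$. By \eqref{sumq}, $q_k(D^2w)\ge\alpha_{k-1}+Kq_k(I)>0$, so $D^2w\in\Gamma_k$ on $\overline\Omega$. Let $\nabla$ be the connection of $\partial\Omega$ and $\beta'$ the tangential part of $\beta$. The restriction of $D^2w$ to $T\partial\Omega$ is $\nabla^2w+w_\nu\II$, and it lies in $\Gamma_{k-1}$. Since $(\beta\cdot\nu)w_\nu=w_\beta-\beta'\cdot\nabla w$, we obtain
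\begin{equation}\label{bdry}
\mathcal Mw:=a^{ij}\nabla_{ij}w+m\,\beta'\cdot\nabla w>m\,w_\beta\quad\text{in }\Sigma.
\end{equation}

The subharmonic function $w$ has its maximum at some $x_1\in\partial\Omega$, where $w_\beta\ge0$. By \eqref{bdry}, $x_1\notin\Sigma$. Hence $c=w_\beta(x_1)\ge0$, and so $\mathcal Mw\ge H\chi$ in $\Sigma$.

Let $g$ solve $\mathcal Mg=\chi$ in $\Sigma$ with $g=0$ on $\partial\Sigma$. Then $g<0$ and $w\le Hg$ in $\Sigma$. Extend $g$ by zero to $\partial\Omega$, and then harmonically to $\Omega$. By Hopf's barrier, $g\le-\theta_0d$ in $\Omega$, where $\theta_0>0$ is independent of $H$. The maximum principle gives $w\le Hg\le-\theta_0Hd$. Since $w(x_1)=0$,
\[
\bar c\ge c=(\beta\cdot\nu)\,w_\nu(x_1)\ge\theta_0H\min_{\partial\Omega}\beta\cdot\nu .
\]
This is impossible for large $H$.
\end{proof}

\end{document}
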